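\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Becker's conjecture over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Chyzak, Coons and Dumas proved Becker's conjecture that a complex $k$-regular power series, divided by a suitable polynomial, satisfies a Mahler equation with initial coefficient $1$. We prove the conjecture over every commutative ring, and in a universal form: the polynomial and the order of the equation depend only on $k$ and on the dimension of a linear representation of the series. This characterises $k$-regular series over any commutative ring by their Mahler equations. We then determine exactly the rings, bases and numbers of variables for which the conjecture is true. Over the integers, in two or more variables, it holds if and only if $k$ is not a prime power. Over a field, in one variable, we also give an explicit bound for the order of the equation and the degree of the polynomial.
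\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant2$ and a commutative ring $K$ with $1\neq0$, and write $\sigma F(z)=F(z^k)$. A series $F\in K[[z]]$ is \emph{$k$-regular}, of \emph{dimension at most $D$}, if it is the first entry of a column vector $\f\in K[[z]]^D$ satisfying
\begin{equation}\label{system}
\f(z)=\M(z)\f(z^k),
\end{equation}
where $\M$ is a $D\times D$ matrix of polynomials of degree less than $k$. The $k$ coefficient matrices of $\M$ compute the $n$-th coefficient of $F$ from the base-$k$ digits of $n$, and this is the notion introduced by Allouche and Shallit \cite{AS}. A \emph{Mahler equation} of order at most $n$ is a relation
\begin{equation}\label{mahler}
a_0(z)F(z)+a_1(z)F(z^k)+\cdots+a_n(z)F(z^{k^n})=0
\end{equation}
with $a_j\in K[z]$ and $a_0\neq0$. We call $G$ \emph{$k$-Becker} if it satisfies such an equation with $a_0=1$, that is, if
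\begin{equation}\label{becker}
G=b_1\sigma G+\cdots+b_n\sigma^nG\qquad\text{with } b_j\in K[z].
\end{equation}
We do not require $G$ to be a power series.

For $K=\mathbb C$, Becker \cite{B} showed that $k$-Becker power series are $k$-regular. He conjectured that every $k$-regular series becomes $k$-Becker on division by some $k$-regular rational function. Kisielewski \cite{Ki} proved this under a condition on the minimal equation of the series, working over algebraically closed fields whose characteristic does not divide $k$. The conjecture was settled by Bell, Chyzak, Coons and Dumas \cite[Theorem 1]{BCCD}: for each $k$-regular $F\in\mathbb C[[z]]$ there are an integer $\gamma\geqslant0$ and a polynomial $Q$, with $Q(0)=1$ and $1/Q$ $k$-regular, such that $F/z^\gamma Q$ is $k$-Becker. Their multiplier $z^\gamma Q$ is built from the minimal equation of $F$, and they give no bound for the order of the resulting equation. Together with work of Dumas \cite{D}, their theorem characterises complex $k$-regular series by their Mahler equations. Adamczewski, Bell and Smertnig \cite{ABS} found another proof in characteristic zero, through heights; their form of the characterisation is applied in \cite{BS}.

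Regular sequences are defined over rings, and most natural examples live over $\Z$ or $\Z/N\Z$. The results above do not give an equation \eqref{becker} with coefficients in these rings. Carton and Yassawi \cite[Introduction]{CY} record the characterisation of regular sequences over a general commutative ring as an open problem. Our first theorem proves Becker's conjecture over all such rings at once, by a single identity for each $k$ and $D$.

\begin{theorem}\label{main}
Let $k\geqslant2$ and $D\geqslant1$. There are positive integers $m,e,n$ with $\gcd(m,k)=1$, and polynomials $b_1,\ldots,b_n$ over $\Z$ in $z$ and $kD^2$ further variables, with the following property. For every commutative ring $K$ and every solution $\f\in K[[z]]^D$ of a system \eqref{system}, with first entry $F$, the Laurent series
$$G(z)=\frac{F(z)}{z^e(1-z^m)^e}\qquad\text{satisfies}\qquad G(z)=\sum_{j=1}^n b_j(z,\M)\,G(z^{k^j}).$$
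Here $b_j(z,\M)\in K[z]$ is the value of $b_j$ at the $kD^2$ coefficients of $\M$.
\end{theorem}

The series $(1-z^m)^{-e}$ is $k$-Becker, hence $k$-regular, so Theorem \ref{main} contains the theorem of \cite{BCCD}. It is stronger even over $\mathbb C$, since one multiplier and one order serve all series of dimension at most $D$. It also solves the characterisation problem. Write $\Phi_\ell\in\Z[z]$ for the $\ell$-th cyclotomic polynomial.

\begin{corollary}\label{charac}
Let $K$ be a commutative ring. A series $F\in K[[z]]$ is $k$-regular if and only if it satisfies an equation \eqref{mahler} over $K[z]$ in which $a_0$ is a product of factors $z$ and $\Phi_\ell(z)$ with $\gcd(\ell,k)>1$, repetitions being allowed.
\end{corollary}

The definitions make sense for a tuple of variables $z=(z_1,\ldots,z_r)$, with $z^k=(z_1^k,\ldots,z_r^k)$ and with $\M$ of degree less than $k$ in each variable. Equation \eqref{becker} is then read in the ring obtained from $K[[z]]$ by inverting the non-zero-divisors of $K[z]$. In this generality the conjecture can fail, and we determine exactly when.

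\begin{theorem}\label{class}
For a commutative ring $K$ and integers $k\geqslant2$ and $r\geqslant1$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $k$-regular $F\in K[[z_1,\ldots,z_r]]$ there is a quotient $R$ of two non-zero-divisors of $K[z]$ such that $F/R$ is $k$-Becker.
\item[(b)] For every $k$-regular $F\in K[[z_1,\ldots,z_r]]$ there is a polynomial $Q$, which divides $\sigma Q$ and is a non-zero-divisor of $K[[z]]$, such that $F/Q$ is $k$-Becker.
\item[(c)] Either $r=1$, or $k$ is not a prime power, or $k$ is a power of a prime $p$ and $p^cK=p^{c+1}K$ for some $c\geqslant0$.
\end{enumerate}
When \textup{(c)} fails, a counterexample to \textup{(a)} is
\begin{equation}\label{counter}
F=1+z_1+z_2+p\sum_{j\geqslant0}z_1^{k^j}.
\end{equation}
\end{theorem}

Thus the conjecture holds for all $k$ and $r$ over every field and every finite ring. Over $\Z$ in two variables it is true in base $10$ and false in base $2$.

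The integers in Theorem \ref{main} come from a Noetherian argument, and we do not estimate them. Over a field the same method gives an explicit bound.

\begin{theorem}\label{bound}
Let $K$ be a field and let $F\in K[[z]]$ be a nonzero $k$-regular series in one variable, of dimension at most $D$. Let $d\leqslant D$ be the dimension of the $K(z)$-span of the series $\sigma^jF$, $j\geqslant0$. There is a nonzero polynomial $Q$ dividing $\sigma Q$ such that $G=F/Q$ satisfies \eqref{becker} with
$$n+\deg Q\leqslant d\,k^{D-1}.$$
For every $k$ and $D$ there is such a series, with $d=1$, for which no polynomial $Q$ gives a smaller value of $n+\deg Q$.
\end{theorem}

As in \cite{BCCD}, we study the ideal of possible initial coefficients $a_0$, using the $K[z]$-module generated by the entries of $\f$. We replace their analysis of poles of matrix products, which needs a minimal equation over a field, by an inequality between lengths of modules. It shows that the primes obstructing \eqref{becker} have finite orbits under $z\mapsto z^k$, and cannot lie on unramified cycles. The remaining primes are then removed one at a time by the device, used in \cite{B,Ki,BCCD}, of dividing by a polynomial $Q$ that divides $\sigma Q$. The formalism is modelled on Lyubeznik's roots of $F$-modules \cite{L}, with $\sigma$ in place of the Frobenius map.

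Section \ref{prelim} develops these tools. Section \ref{proofs} proves Theorem \ref{main} and the positive part of Theorem \ref{class}, and Section \ref{optimal} treats the counterexample. Theorem \ref{bound} is proved in Section \ref{fields}, and Corollary \ref{charac} in Section \ref{structure}.

\section{Preliminaries}\label{prelim}

Let $z=(z_1,\ldots,z_r)$ and $A=K[z]$. Let $\Sigma$ be the set of polynomials whose lexicographically least monomial has a unit of $K$ as its coefficient. This set is multiplicative, is stable under $\sigma$, and consists of non-zero-divisors of $K[[z]]$. We work in $\mathcal S=\Sigma^{-1}K[[z]]$, to which $\sigma$ extends. For $r=1$ we have $\mathcal S=K((z))$.

The ring $A$ is free over $\sigma(A)$, with basis the monomials $z^i$ for $i\in\{0,\ldots,k-1\}^r$. For $g_i\in\mathcal S$, clearing denominators and separating exponents modulo $k$ shows that
\begin{equation}\label{indep}
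\sum_{i\in\{0,\ldots,k-1\}^r}z^i\sigma g_i=0\quad\text{implies}\quad g_i=0\text{ for all }i.
\end{equation}
For an $A$-module $X$, let $\sigma^*X=A\otimes_{\sigma,A}X$ be its base change along $\sigma$; this is an exact functor. For a submodule $X\subseteq\mathcal S$, let $X^+$ be the submodule generated by $\sigma(X)$. By \eqref{indep}, the natural map $\sigma^*X\to X^+$ is an isomorphism. Therefore
\begin{equation}\label{plus}
X^+/Y^+\cong\sigma^*(X/Y)\qquad\text{for submodules }Y\subseteq X\subseteq\mathcal S.
\end{equation}

For $G\in\mathcal S$ and $n\geqslant0$, put
$$N_n(G)=\sum_{j\geqslant n}A\,\sigma^jG,\qquad \I(G)=\{a\in A: aG\in N_1(G)\}.$$
Then $N_n(G)^+=N_{n+1}(G)$ and $N_0(G)/N_1(G)\cong A/\I(G)$. If $\I(G)=A$, then $G$ is $k$-Becker.

Call a polynomial $Q$ \emph{admissible} if $Q\in\Sigma$ and $Q$ divides $\sigma Q$ in $A$. In that case $\sigma^iQ$ divides $\sigma^jQ$ for $i\leqslant j$. Variables and differences of two distinct monomials are admissible, and so are products of admissible polynomials.

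\begin{lemma}\label{divide}
Let $G\in\mathcal S$, $a\in A$ and $n\geqslant1$, and let $Q$ be admissible. If $a\,(\sigma^nQ/Q)\,G\in N_n(G)$, then $a\in\I(G/Q)$. In particular, $\I(G)\subseteq\I(G/Q)$.
\end{lemma}

\begin{proof}
Dividing $a(\sigma^nQ/Q)G=\sum_{j\geqslant n}a_j\sigma^jG$ by $\sigma^nQ$ gives
$$a\,\frac GQ=\sum_{j\geqslant n}a_j\,\frac{\sigma^jQ}{\sigma^nQ}\,\sigma^j\Big(\frac GQ\Big),$$
and the coefficients on the right are polynomials. For the last assertion, take $n=1$.
\end{proof}

\emph{For the rest of this section, $K$ is Noetherian.} For a prime $\p$ of $A$, put
$$\varphi(\p)=\sigma^{-1}(\p),\qquad \varepsilon(\p)=\operatorname{length}\big(A_\p/\sigma(\varphi(\p))A_\p\big).$$
Since $\sigma\colon A\to A$ is finite, $\varepsilon(\p)$ is a positive integer. For a finitely generated $A$-module $X$, let $\lambda_\p(X)$ be the length of the largest $A_\p$-submodule of finite length in $X_\p$. Thus $\lambda_\p(X)>0$ exactly when $\p$ is one of the finitely many associated primes of $X$.

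\begin{lemma}\label{flat}
The primes $\p$ and $\varphi(\p)$ have the same height. For a finitely generated module $X$ we have
$$\lambda_\p(\sigma^*X)=\varepsilon(\p)\,\lambda_{\varphi(\p)}(X),$$
and $(\sigma^*X)_\p$ has finite length whenever $X_{\varphi(\p)}$ does.
\end{lemma}

\begin{proof}
Put $\p'=\varphi(\p)$. The map $\sigma\colon A_{\p'}\to A_\p$ is flat and local, with Artinian closed fibre. So the two rings have the same dimension \cite[Theorem 15.1]{M}. We have $(\sigma^*X)_\p=A_\p\otimes_{A_{\p'}}X_{\p'}$. By flatness, this base change multiplies finite lengths by $\varepsilon(\p)$. Also by flatness, it takes the submodule of elements killed by a power of $\p'$ to the submodule of elements killed by a power of $\sigma(\p')A_\p$. The latter ideal is $\p A_\p$-primary, so these are the largest submodules of finite length on the two sides.
\end{proof}

\begin{definition}
A prime $\p$ is \emph{preperiodic} if the set $\{\varphi^j(\p):j\geqslant0\}$ is finite. It is \emph{neutral} if $\varphi^s(\p)=\p$ for some $s\geqslant1$ and $\varepsilon(\varphi^j(\p))=1$ for all $j\geqslant0$.
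\end{definition}

The next proposition is the main step of the paper.

\begin{proposition}\label{key}
Let $G=F/Q$, where $F$ is $k$-regular and $Q$ is admissible. Suppose that $\I(G)\neq A$, and let $\p$ have least height among the primes containing $\I(G)$. Then $\p$ is preperiodic and is not neutral. Moreover, $(N_0(G)/N_n(G))_\p$ has finite length for every $n$.
\end{proposition}

\begin{proof}
Write $\I=\I(G)$, $N_n=N_n(G)$ and $\p_j=\varphi^j(\p)$. All the $\p_j$ have the same height, so each of them either is minimal over $\I$ or does not contain $\I$. Hence $(A/\I)_{\p_j}$ has finite length $c_j$, and $c_0>0$. By \eqref{plus} we have $N_j/N_{j+1}\cong(\sigma^*)^j(A/\I)$, so the last assertion follows from Lemma \ref{flat}.

Take $\f$ as in \eqref{system}, and let $L$ be the $A$-module generated by the entries of $\f/Q$. Since $\f/Q=(\sigma Q/Q)\,\M\,\sigma(\f/Q)$, we have $G\in L\subseteq L^+$. Put
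$$P=L+N_0=L+N_1,\qquad E=P/N_0.$$
The module $E$ is finitely generated, and $P\subseteq L^++N_1=P^+$. We thus have an exact sequence and an inclusion
$$0\longrightarrow A/\I\longrightarrow P/N_1\longrightarrow E\longrightarrow0,\qquad P/N_1\subseteq P^+/N_0^+\cong\sigma^*E.$$
Set $l_j=\lambda_{\p_j}(E)$. As $(A/\I)_{\p_j}$ has finite length, the exact sequence gives $\lambda_{\p_j}(P/N_1)=c_j+l_j$. The inclusion and Lemma \ref{flat} now give
\begin{equation}\label{ineq}
c_j+l_j\leqslant\varepsilon(\p_j)\,l_{j+1}\qquad(j\geqslant0).
\end{equation}
Since $c_0>0$, it follows by induction that $l_j>0$ for all $j\geqslant1$. So these $\p_j$ are associated primes of $E$, and $\p$ is preperiodic. If $\p$ were neutral with $\p_s=\p$, summing \eqref{ineq} over $0\leqslant j<s$ would give $c_0+\cdots+c_{s-1}\leqslant0$, which is false.
\end{proof}

We next describe the preperiodic primes. Given a prime $\p$ of $A$, let $\q=\p\cap K$, let $\kappa$ be the fraction field of $K/\q$, and let $x=(x_1,\ldots,x_r)$ be the image of $z$ in the fraction field $\kappa(x)$ of $A/\p$. Then
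\begin{equation}\label{orbit}
\varphi^j(\p)=\{g\in A: g(x^{k^j})=0\}.
\end{equation}
When all $x_i$ are nonzero, a \emph{monomial in $x$} is an element $x^a$ with $a\in\Z^r$. The following lemma is a toric case of the description of invariant subvarieties by Pink and Roessler \cite{PR}. We give a direct proof, by the classical method of counting translates.

\begin{lemma}\label{torus}
Let $\p$ be preperiodic, with all $x_i\neq0$. Suppose that some multiplicatively independent monomials in $x$ are algebraically dependent over $\kappa$. Then $r\geqslant2$, the field $\kappa$ has characteristic $p>0$, the base $k$ is a power of $p$, and $x_1,\ldots,x_r$ are algebraically dependent over $\mathbb F_p$.
\end{lemma}

\begin{proof}
Work in an algebraic closure of $\kappa(x)$. Only finitely many primes of $\bar\kappa[z]$ lie over a given prime of $\kappa[z]$. So by \eqref{orbit} there are $i<j$ such that $x^{k^i}$ and $x^{k^j}$ satisfy the same polynomial relations over $\bar\kappa$. Replacing $x$ by $x^{k^i}$ affects neither the hypothesis on monomials nor the conclusion. We may therefore assume that $\bar\kappa(x)$ has a $\bar\kappa$-endomorphism $\tau$ raising each $x_i$ to the power $q$, where $q>1$ is a power of $k$.

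Choose multiplicatively independent monomials $y_1,\ldots,y_t$ in $x$ that are algebraically dependent over $\bar\kappa$, with $t$ least. If $t=1$, then $y_1\in\bar\kappa$, so $y_1^q=\tau y_1=y_1$, contrary to independence. Hence $r\geqslant t\geqslant2$.

By minimality, the relations among the $y_i$ form a prime of height one in $\bar\kappa[Y_1^{\pm1},\ldots,Y_t^{\pm1}]$. Let $h$ generate it, normalised to have constant term $1$. The exponents occurring in $h$ generate a subgroup of $\Z^t$, which has rank $t$, again by minimality. Replace the $y_i$ by the monomials corresponding to a basis of this subgroup. Rewritten in the new variables, $h$ is still irreducible and generates the relations, and its exponents now generate $\Z^t$.

Applying $\tau$ shows that $h$ divides $h(Y^q)$. So the $q$-th power map sends the hypersurface $V=\{h=0\}$ of $(\bar\kappa^\times)^t$ into itself. This map is finite and $V$ is irreducible, so it sends $V$ onto itself. The zero set of $h(Y^q)$ is therefore the union of the translates of $V$ by the elements of $\mu^t$, where $\mu$ is the group of $q$-th roots of unity in $\bar\kappa$.

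The polynomials $h(\zeta Y)$, for $\zeta\in\mu^t$, have the same support and constant term. They are distinct because the support generates $\Z^t$, so no two are associates. They occur with a common multiplicity $\nu$ in $h(Y^q)$, since this polynomial is invariant under $\mu^t$. Hence
\begin{equation}\label{factor}
h(Y^q)=u\prod_{\zeta\in\mu^t}h(\zeta Y)^\nu
\end{equation}
for a unit $u$. Compare, on the two sides, the difference between the largest and smallest exponents of $Y_1$. This gives $q=\nu|\mu|^t$. As $|\mu|$ is coprime to $q/|\mu|$ and $t\geqslant2$, we get $|\mu|=1$. So $q$, and with it $k$, is a power of the characteristic $p$ of $\kappa$.

Now \eqref{factor} reads $h(Y^q)=u\,h(Y)^q$, and comparing supports and constant terms gives $u=1$. Thus $h$ has coefficients in $\mathbb F_q$. The exponent vectors of the $y_i$ are linearly independent, so $h(y)=0$ is a nontrivial relation among the $x_i$ over $\mathbb F_q$. They are therefore algebraically dependent over $\mathbb F_p$.
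\end{proof}

For $a\in\Z^r$, write $a=a^+-a^-$ for its decomposition into positive and negative parts. Let $\mathcal B$ be the multiplicative monoid generated by the variables $z_i$ and the binomials $z^{a^+}-z^{a^-}$ with $\gcd(a_1,\ldots,a_r,k)=1$. Its elements are admissible. We consider two hypotheses.
\begin{enumerate}
\item[(H1)] Either $r=1$, or $k$ is not a prime power, or $k$ is a unit of $K$.
\item[(H2)] The base $k$ is a power of a prime $p$ that is nilpotent in $K$.
\end{enumerate}

\begin{lemma}\label{catch}
Assume \textup{(H1)} or \textup{(H2)}, and let $\p$ be preperiodic and not neutral. Then $\sigma^nB/B\in\p$ for some $n\geqslant1$ and some admissible $B$. Under \textup{(H1)} one can take $B\in\mathcal B$.
\end{lemma}

\begin{proof}
If some $z_i$ lies in $\p$, take $B=z_i$. So let all $x_i$ be nonzero. They are algebraically dependent over $\kappa$, since otherwise $\p=\q A$, and this prime is neutral.

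Assume (H1). The $a\in\Z^r$ for which $x^a$ is a root of unity form a subgroup with torsion-free quotient. Choose a basis $a^{(1)},\ldots,a^{(r)}$ of $\Z^r$ whose first $t$ members are a basis of this subgroup, and put $y_i=x^{a^{(i)}}$. The elements $y_{t+1},\ldots,y_r$ are multiplicatively independent. By (H1) and Lemma \ref{torus}, they are algebraically independent over $\kappa$.

Choose positive integers $m$ and $n$, with $m$ coprime to $k$, such that $y_i^{mk^n}=1$ for all $i\leqslant t$. Let $B_i\in\mathcal B$ be the binomial attached to $ma^{(i)}$, and put $w_i=y_i^m$. The value of $\sigma^nB_i/B_i$ at $x$ is a monomial in $x$ times
$$1+w_i+\cdots+w_i^{k^n-1}.$$
For $i\leqslant t$ this vanishes if $w_i\neq1$ or if $k=0$ in $\kappa$. We have $t\geqslant1$, because the $x_i$ are algebraically dependent. So we are done unless $k\neq0$ in $\kappa$ and $y_i^m=1$ for all $i\leqslant t$.

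We show that $\p$ would be neutral in this remaining case. Choose $s\geqslant1$ with $k^s\equiv1\pmod m$. There is an endomorphism of $\kappa(x)$ that fixes $\kappa(y_1,\ldots,y_t)$ and raises $y_{t+1},\ldots,y_r$ to the power $k^s$. It sends $x$ to $x^{k^s}$, so $\varphi^s(\p)=\p$ by \eqref{orbit}. No prime $\varphi^j(\p)$ contains $kz_1\cdots z_r$, and $\sigma$ is \'etale where this element is invertible. So $\varepsilon(\varphi^j(\p))=1$ for all $j$, as claimed.

Now assume (H2), say $p^c=0$ in $K$. The $x_i$ are algebraically dependent over $\mathbb F_p$: this is clear if they are multiplicatively dependent, and otherwise follows from Lemma \ref{torus}. So $\p$ contains a nonzero polynomial $h$ with coefficients in $\{0,\ldots,p-1\}$. Its nonzero coefficients are units of $K$, so $h\in\Sigma$. Put $B=h^{p^c}$. In $\Z[z]$ we have $\sigma h\equiv h^k\pmod p$, hence $\sigma B\equiv B^k\pmod{p^{c+1}}$. Thus $\sigma B=B^k$ in $A$. So $B$ is admissible and $\sigma B/B=B^{k-1}\in\p$.
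\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proposition}\label{exist}
Let $K$ be any commutative ring, assume \textup{(H1)} or \textup{(H2)}, and let $F\in K[[z]]$ be $k$-regular. Then $\I(F/Q)=A$ for some admissible $Q$. Under \textup{(H1)} one can take $Q\in\mathcal B$.
\end{proposition}

\begin{proof}
Write $\M=\sum_i\M_iz^i$ and $\f=\sum_\alpha\f_\alpha z^\alpha$. The system \eqref{system} says that
\begin{equation}\label{rec}
\f_{k\alpha+i}=\M_i\f_\alpha\qquad\big(\alpha\in\Z_{\geqslant0}^r,\ i\in\{0,\ldots,k-1\}^r\big).
\end{equation}
So $\f$ is defined over the subring generated by the entries of $\f_0$ and of the $\M_i$. Adjoin $1/k$ to this subring if $k$ is a unit of $K$. It is enough to prove the proposition over the resulting ring, so we may assume that $K$ is Noetherian.

Let $\mathcal Q$ be $\mathcal B$ under (H1), and the monoid of all admissible polynomials otherwise. Choose $Q\in\mathcal Q$ for which the ideal $\I(F/Q)$ is maximal among ideals of this form, and put $G=F/Q$. By Lemma \ref{divide},
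\begin{equation}\label{max}
\I(G/B)=\I(G)\qquad\text{for all }B\in\mathcal Q.
\end{equation}
Suppose that $\I(G)\neq A$, and let $\p$ be a prime of least height containing $\I(G)$. By Proposition \ref{key} and Lemma \ref{catch}, there are $B\in\mathcal Q$ and $n\geqslant1$ with $\sigma^nB/B\in\p$. The module $(N_0(G)/N_n(G))_\p$ has finite length, so a power of $\p$ kills it. Hence there are $e\geqslant1$ and $a\in A\setminus\p$ with
$$a\,(\sigma^nB/B)^e\,G\in N_n(G).$$
By Lemma \ref{divide} and \eqref{max}, we get $a\in\I(G/B^e)=\I(G)\subseteq\p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{exist}, with $r=1$, to the generic system. Let $X_0,\ldots,X_{k-1}$ be $D\times D$ matrices of indeterminates, and let $\Z[X]$ be the polynomial ring in their entries. Let $v$ be a column of $D$ further indeterminates, and put
$$K_0=\Z[X][v]\big/(\text{the entries of }v-X_0v).$$
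This ring is graded by the degree in $v$, and its part of degree zero is $\Z[X]$. The recurrence \eqref{rec}, with $\M_i=X_i$ and $\f_0=v$, defines a solution of \eqref{system} over $K_0$. Let $F_0$ be its first entry. All coefficients of $F_0$ are homogeneous of degree one.

By Proposition \ref{exist}, $\I(F_0/Q)$ is the unit ideal for some product $Q$ of factors $z$ and $z^a-1$ with $\gcd(a,k)=1$. Choose $m$ coprime to $k$ and $e\geqslant1$ such that $Q$ divides $z^e(1-z^m)^e$ in $\Z[z]$. Up to sign, the quotient is a product of factors $z$ and $\Phi_\ell$ with $\gcd(\ell,k)=1$. Such a $\Phi_\ell$ is admissible, because the $k$-th power map permutes its roots. By Lemma \ref{divide}, the series $G_0=F_0/z^e(1-z^m)^e$ therefore satisfies
$$G_0=\sum_{j=1}^nb_j\,\sigma^jG_0\qquad\text{in }K_0((z)),$$
with $b_j\in K_0[z]$. The coefficients of $G_0$ are homogeneous of degree one. Taking the part of degree one in this identity, we may replace each $b_j$ by its part of degree zero, which lies in $\Z[X][z]$.

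Finally, let $\f$ solve a system \eqref{system} over a ring $K$. The assignments $X_i\mapsto\M_i$ and $v\mapsto\f_0$ define a homomorphism $K_0\to K$. By \eqref{rec} it carries $F_0$ to $F$, so it carries the identity above to the required one.
\end{proof}

\begin{example}
For $k=D=2$ one can take $m=e=1$ and $n=3$. Indeed, let $\f=(F,H)^T$, let $(b,c)^T$ be the second column of $\M$, and compute modulo $A\sigma F+A\sigma^2F+A\sigma^3F$. The system gives
$$F\equiv b\,\sigma(c)\,\sigma^2H,\qquad \sigma(b)\,\sigma^2H\equiv0,\qquad \sigma^2(b)\,\sigma^2H\equiv\sigma^2(bc)\,\sigma^3H\equiv0.$$
Since $\deg b\leqslant1$, we have $z(1+z)b=(1+z+z^2)\sigma b-\sigma^2b$. Hence $z(1+z)F\equiv0$, and $z(1+z)=\sigma Q/Q$ for $Q=z(1-z)$.
\end{example}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(a)} in Theorem \ref{class}]
The second implication is trivial. If $r=1$ or $k$ is not a prime power, Proposition \ref{exist} gives (b). Otherwise (c) says that $p^c(1-pu)=0$ for some $u\in K$. The ideals $(p^c)$ and $(1-pu)$ are comaximal, so
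$$K\cong K/(1-pu)\times K/(p^c).$$
The first factor satisfies (H1) and the second satisfies (H2). Apply Proposition \ref{exist} over each nonzero factor, and let $Q$ have the resulting polynomials as its components.
\end{proof}

\section{Optimality of the hypotheses}\label{optimal}

The series \eqref{counter} has a multiplier over $\Z[1/p]$ and over each $\Z/p^c\Z$, by what we have just proved. But modulo $p$ every multiplier must vanish on $1+z_1+z_2=0$, whereas in characteristic zero a multiplier can vanish only on coordinate and binomial hypersurfaces. These requirements cannot be met together.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} in Theorem \ref{class}]
Suppose that (c) fails. Then $r\geqslant2$, the base $k$ is a power of a prime $p$, and the multiplicative set
$$\{p^c(1-pu):c\geqslant0,\ u\in K\}$$
does not contain $0$. So some minimal prime $\q$ of $K$ is disjoint from this set. In the domain $K/\q$, the element $p$ is neither zero nor a unit. Thus an algebraic closure $\Omega$ of its fraction field has characteristic zero. Moreover, $\Omega$ has a valuation ring $\mathcal O\supseteq K/\q$ whose residue field $\kappa$ has characteristic $p$ \cite[Theorem 10.2]{M}.

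Put $h=1+z_1+z_2$ and $H=\sum_{j\geqslant0}z_1^{k^j}$, so that \eqref{counter} reads $F=h+pH$. We have $H=z_1+\sigma H$ and $F=h+pz_1+p\,\sigma H$. Hence $(F,H,1)^T$ solves a system \eqref{system}, and $F$ is $k$-regular. Suppose that $F/R$ is $k$-Becker, with $R$ as in (a). The minimal prime $\q K[z]$ consists of zero-divisors, so $1/R$ has a nonzero image $S\in\Omega(z)$. We obtain
\begin{equation}\label{SF}
SF=\sum_{j=1}^nb_j\,\sigma^j(SF),\qquad b_j\in\mathcal O[z].
\end{equation}
Each $\sigma^jF$ is the sum of $pH$ and a polynomial. The series $H$ is not rational, since the gaps between its exponents tend to infinity. Comparing the coefficients of $H$ in \eqref{SF} therefore gives
\begin{equation}\label{S}
S=\sum_{j=1}^nb_j\,\sigma^jS.
\end{equation}

Let $B$ be the denominator of $S$ in lowest terms, and let $\p$ be one of the finitely many primes of height one of $\Omega[z]$ that contain $B$. By \eqref{S}, we have $\sigma^jB\in\p$ for some $j\geqslant1$. By Lemma \ref{flat}, $\varphi^j(\p)$ is again one of these primes. The orbit of $\p$ thus returns infinitely often to a finite set, so $\p$ is preperiodic. The images of $z_1,\ldots,z_r$ modulo $\p$ are algebraically dependent over $\Omega$. By Lemma \ref{torus}, either one of them is zero or they are multiplicatively dependent. So $\p$ contains a variable or a difference of two distinct monomials.

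It follows that $S=U/B_1$, where $U\in\Omega[z]$ and $B_1$ is a product of variables and of such differences. After multiplying $S$ by a constant, we may assume that $U\in\mathcal O[z]$ has nonzero reduction $\bar U\in\kappa[z]$. The polynomials $\sigma^jB_1$ also have nonzero reductions. Clearing denominators in \eqref{SF} and reducing, we find that
\begin{equation}\label{T}
T=\sum_{j=1}^n\bar b_j\,\sigma^jT,\qquad\text{where }T=\bar Uh/\bar B_1\in\kappa(z)^\times.
\end{equation}
The substitution $z_2=-1-z_1$ sends distinct monomials to distinct nonzero polynomials. So the irreducible polynomial $h\in\kappa[z]$ divides no $\sigma^j\bar B_1$. In particular, $T$ vanishes along $h$ to some order $\nu\geqslant1$. Since $\sigma h=h^k$ in $\kappa[z]$, every term on the right of \eqref{T} vanishes along $h$ to order at least $k\nu>\nu$. This contradiction completes the proof.
\end{proof}

\section{Explicit bounds over a field}\label{fields}

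In this section $K$ is a field and $r=1$. The Cartier operators $\Lambda_0,\ldots,\Lambda_{k-1}$ on $K((z))$ are defined by $g=\sum_iz^i\sigma(\Lambda_ig)$. If $W$ is a finite-dimensional $K(z)$-space of Laurent series or of row vectors over $K(z)$, then $W^+=\bigoplus_iz^i\sigma(W)$ is a $K(z)$-space of the same dimension.

Let $F$ be as in Theorem \ref{bound}. The smallest $K$-space that contains $F$ and is stable under the Cartier operators lies in the span of the entries of $\f$. The asserted bound increases with $D$, so we may assume that the entries of $\f$ are a basis of this space. Let $L$ be the $A$-module they generate, and put
$$Y_n=\sum_{j=0}^{n-1}A\,\sigma^jF,\qquad E_n=L/(L\cap Y_n)\cong(L+Y_n)/Y_n.$$

\begin{lemma}\label{size}
We have $d\leqslant D$ and $\dim_KE_d\leqslant d(k^{D-1}-1)$.
\end{lemma}

\begin{proof}
Let $U=K(z)L$, and let $U'$ be the $K(z)$-span of the $\sigma^jF$. From $U\subseteq U^+$ we get $U=U^+$, so $U'\subseteq U$. From $(U')^+\subseteq U'$ we then get $U'=(U')^+$. So $U'$ is stable under the Cartier operators, and $U'=U$. Thus $U$ has dimension $d\leqslant D$, with basis $F,\sigma F,\ldots,\sigma^{d-1}F$. The space of relations
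$$W=\{\rho\in K(z)^{1\times D}:\rho\f=0\}$$
has dimension $D-d$.

We first show that $W$ is the left kernel of a $D\times d$ polynomial matrix $\bC$ of degree at most $k^{D-d}-1$. Let $W_0\subseteq W$ be spanned by the polynomial relations of degree at most $1$, and put $t=\dim W_0$. Define
$$W_{j+1}=\{\rho:\rho\M\in W_j^+\}.$$
By \eqref{system} and induction, $W_j\subseteq W$. Let $\rho\in W$ be a polynomial vector of degree $\delta$. By \eqref{indep}, we have $\rho\M=\sum_iz^i\sigma\rho_i$ with polynomial vectors $\rho_i\in W$ of degree at most $(\delta+k-1)/k$. This number is at most $1$ when $\delta\leqslant1$, so $W_0\subseteq W_1$ and the $W_j$ increase. It is less than $\delta$ when $\delta\geqslant2$, so induction on $\delta$ shows that their union is $W$. Once two consecutive $W_j$ agree, the chain is constant. Therefore $W=W_s$ for $s=D-d-t$.

By Cramer's rule, $W_0$ is the left kernel of a polynomial matrix $\bC_0$ of degree at most $t$. Then $W_j$ is the left kernel of the matrix $\bC_j$ defined by $\bC_{j+1}=\M\,\sigma\bC_j$. We have
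$$\deg\bC_s\leqslant(t+1)k^s-1\leqslant k^{D-d}-1.$$
The matrix $\bC_s$ has rank $d$, and any $d$ independent columns of it form a suitable $\bC$.

Let $L'$ be the $A$-module generated by the entries of $\sigma^{d-1}\f$; it contains $L+Y_d$. The rule $\rho\,\sigma^{d-1}\f\mapsto\rho\,\sigma^{d-1}\bC$ defines an embedding of $L'$ in $A^{1\times d}$. For $0\leqslant j<d$, iterating \eqref{system} gives $\sigma^jF=\rho\,\sigma^{d-1}\f$ with $\deg\rho\leqslant k^{d-1}-k^j$. The image of $\sigma^jF$ therefore has degree at most $k^{D-1}-k^j$. These $d$ images are the rows of a nonsingular matrix. The degree of its determinant bounds $\dim_KL'/Y_d$, and hence $\dim_KE_d$. This degree is at most $d(k^{D-1}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Each $E_{n+1}$ is a quotient of $E_n$. Let $n\geqslant d$ be least with $E_{n+1}=E_n$, and let $Q$ be the characteristic polynomial of multiplication by $z$ on $E_n$. The dimension drops at each earlier step, so Lemma \ref{size} gives
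$$n+\deg Q\leqslant d+\dim_KE_d\leqslant d\,k^{D-1}.$$
Since $F\in L\subseteq L^+$, we have the chain
$$Y_n^+\subseteq Y_{n+1}\subseteq L+Y_{n+1}\subseteq(L+Y_n)^+.$$
By \eqref{plus}, the quotient of the last module by the first is $\sigma^*E_n$. Writing $E_n$ as a direct sum of cyclic modules shows that $z$ has characteristic polynomial $\sigma Q$ on it. The quotient $Y_{n+1}/Y_n^+$ is generated by $F$, so it is isomorphic to $A/(a)$ for a monic polynomial $a$ with $aF\in Y_n^+$. The next quotient is $E_{n+1}=E_n$. Characteristic polynomials multiply along the chain, so $aQ$ divides $\sigma Q$. Hence $Q$ is admissible and
$$(\sigma Q/Q)\,F\in Y_n^+=\sum_{j=1}^nA\,\sigma^jF.$$
Dividing by $\sigma Q$, as in Lemma \ref{divide}, gives \eqref{becker} for $G=F/Q$ with this $n$.

For the last assertion, take $\f=(z^{k^{D-1}-1},z^{k^{D-2}-1},\ldots,1)^T$. It solves a system \eqref{system}, because $z^{k^{j+1}-1}=z^{k-1}\sigma(z^{k^j-1})$. Its first entry $F$ has $d=1$. A nonzero solution of \eqref{becker} has $n\geqslant1$ and cannot have positive order at $z=0$. So $F$ divides every polynomial $Q$ for which $F/Q$ is $k$-Becker, and $n+\deg Q\geqslant k^{D-1}$.
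\end{proof}

The same example shows that $e\geqslant k^{D-1}-1$ is necessary in Theorem \ref{main}.

\section{The Mahler equations of regular series over a ring}\label{structure}

Here $K$ is any commutative ring and $r=1$. The necessity of the condition in Corollary \ref{charac} comes from Theorem \ref{main}. Its sufficiency goes back to Becker \cite[Theorem 2]{B} and Dumas \cite[Th\'eor\`eme 30]{D}; see \cite{CY} for the case $a_0=1$ over rings. We include a proof valid over any $K$.

\begin{proof}[Proof of Corollary \ref{charac}]
For $B=z^e(1-z^m)^e$ with $\gcd(m,k)=1$, and for $s\geqslant1$, we have in $\Z[z]$
\begin{equation}\label{cyclo}
\frac{\sigma^sB}{B}=\Big(z^{k^s-1}\prod_{\substack{\ell\mid mk^s\\ \gcd(\ell,k)>1}}\Phi_\ell\Big)^e.
\end{equation}
If $F$ is $k$-regular, multiply the equation of Theorem \ref{main} by $\sigma^nB$. This gives an equation \eqref{mahler} with $a_0=\sigma^nB/B$, which has the required form.

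Conversely, let $F$ satisfy \eqref{mahler} with $a_0$ of the stated form. Then $a_0$ divides \eqref{cyclo} for suitable $m$, $e$ and $s$. The polynomial $Q=B\,\sigma B\cdots\sigma^{s-1}B$ is admissible, and $\sigma Q/Q=\sigma^sB/B\in\I(F)$. By Lemma \ref{divide}, the Laurent series $G=F/Q$ satisfies an equation \eqref{becker}, say of order at most $n$.

Let $\delta$ bound the degrees of $Q$ and of the $b_j$. Let $V$ be the $K$-module spanned by the series $z^t\sigma^jG$ with $0\leqslant t\leqslant\delta$ and $0\leqslant j<n$; it contains $F$. By \eqref{becker}, each of these generators is a $K$-linear combination of series $z^u\sigma^{j+1}G$ with $0\leqslant u\leqslant2\delta$ and $0\leqslant j<n$. Writing $u=kt+i$ with $0\leqslant i<k$ gives $t\leqslant\delta$, so
$$V\subseteq\sum_{i=0}^{k-1}z^i\sigma(V).$$
Deleting the terms of negative degree commutes with each map $g\mapsto z^i\sigma g$ and fixes $F$. So the image of $V$ under this truncation is a finitely generated submodule of $K[[z]]$ that contains $F$ and satisfies the same inclusion. Any finite list of its generators beginning with $F$ solves a system \eqref{system}. Thus $F$ is $k$-regular.
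\end{proof}

\end{document}
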